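\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
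\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{font=\normalfont}

\subjclass[2020]{37A55 (primary), 16S88, 37B10 (secondary)}
\keywords{Eventual conjugacy, local homeomorphism, Deaconu--Renault system, Steinberg algebra, graded isomorphism}

\begin{document}

\title[Local homeomorphisms and their graded algebras]{Rigidity and non-rigidity of local homeomorphisms via graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of a surjective local homeomorphism of a compact totally disconnected space can be recovered from its graded Steinberg algebra when the diagonal is forgotten. If the algebra is finitely generated, it determines the map up to Borel eventual conjugacy. The topological statement, which Bilich and Dor-On recently proved for shifts of finite type in its two-sided form, is false in general. We construct two exact local homeomorphisms of the Cantor set with inequivalent groupoids whose simple, finitely generated algebras are graded isomorphic over a field precisely when its characteristic is not two.
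\end{abstract}

\maketitle

\section{Introduction}

An algebra built from a dynamical system usually forgets part of the system. The crossed product of a Cantor minimal system retains exactly its strong orbit equivalence class \cite{GPS}, and many different shifts of finite type share a Cuntz--Krieger algebra \cite{CK}. Much of the theory therefore asks which additional structure on the algebra brings the dynamics back.

A common setting for these examples is that of Deaconu--Renault systems \cite{Deaconu, Renault2000}, that is, spaces equipped with a local homeomorphism. Each such system has a groupoid, and the C*-algebra of this groupoid carries a gauge action and a diagonal subalgebra. When the space is totally disconnected there is also a $\Z$-graded Steinberg algebra over every field \cite{Steinberg2010, CFST}. For a shift of finite type this is a Leavitt path algebra.

The grading and the diagonal together determine the system up to eventual conjugacy, both analytically \cite{CRST} and algebraically \cite{ABHS, CR}. Less is known without the diagonal. Armstrong, Brix, Carlsen, and Eilers \cite{ABCE} recover a system up to conjugacy from its C*-algebra with no hypothesis on the diagonal, but they use a gauge action for every continuous weight. The canonical gauge action alone is too weak, by the theorem of Bratteli and Kishimoto \cite{BK} and the examples of Kim and Roush \cite{KR}. The algebraic situation is quite different. Bilich and Dor-On \cite{BD} proved that, over any field, finite essential graphs have graded Morita equivalent Leavitt path algebras if and only if their two-sided edge shifts are conjugate, and so disproved Hazrat's graded classification conjecture. This raises the question of whether the graded algebra alone determines a general local homeomorphism.

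For finitely generated algebras, we show that the answer is positive in the Borel category and negative in the topological category. The precise statement is Theorem~\ref{thm:main}. Its first part shows that the graded algebra determines the entropy, the periodic point counts, and the natural extensions of all invariant measures. Its second part gives two systems that are not even continuously orbit equivalent, but whose simple complex Steinberg algebras are graded $*$-isomorphic. In characteristic two their algebras are not graded isomorphic. Thus graded isomorphism depends on the field of coefficients, a dependence which is absent from the theorem of \cite{BD}.

The positive result uses the chain of intersections introduced in \cite{BD}. The algebras in our chain are infinite-dimensional, and their spaces of simple modules take the place of finite vertex sets. The counterexample comes from an elementary strong shift equivalence of bimodules, in the sense of Muhly, Pask, and Tomforde \cite{MPT}. Neither factor is given by maps of the underlying space, but both products are. The reason is that tensor products of anticommuting involutions commute, and the sign that separates the two systems is of the kind found in Mermin's parity arguments \cite{Mermin}. Related twisting phenomena are known for group-subgroup subfactors \cite{KS, Izumi} and for quantum isomorphisms of finite graphs \cite{MRV}, and these suggested both the construction and Lemma~\ref{lem:germs}. Non-isomorphic topological graphs can have isomorphic bimodules, but not when the vertex space is compact and totally disconnected \cite{FNS}, so that simpler mechanism is unavailable here.

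Section~\ref{sec:prelim} fixes notation, introduces a local invariant of groupoids, and describes finite generation dynamically. Section~\ref{sec:main} states the main theorem and proves it in four propositions.

\section{Preliminaries} \label{sec:prelim}

We write $\N$ for the nonnegative integers and $\kk$ for a field with the discrete topology, so that $C(V,\kk)$ consists of the locally constant functions on $V$. Algebras, subalgebras, and homomorphisms are unital, and homomorphisms are linear over the coefficients. A matrix algebra over a graded algebra is graded entrywise.

\subsection{Deaconu--Renault systems}

Throughout, a \emph{system} is a pair $(\X,\sigma_\X)$ in which $\X$ is a nonempty compact metrisable totally disconnected space and $\sigma_\X\colon \X\to\X$ is a surjective local homeomorphism. We drop the subscript when no confusion can arise. The system is \emph{exact} if every nonempty open set is mapped onto $\X$ by some power of $\sigma$. Its \emph{natural extension} is the homeomorphism induced by $\sigma$ on $\varprojlim(\X,\sigma)$.

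\begin{definition}
A Borel isomorphism $h\colon\X\to\Y$ between systems is a \emph{Borel eventual conjugacy} if there is $l\in\N$ such that
\[
\sigma_\Y^l\circ h\circ\sigma_\X=\sigma_\Y^{l+1}\circ h
\quad\text{and}\quad
\sigma_\X^l\circ h^{-1}\circ\sigma_\Y=\sigma_\X^{l+1}\circ h^{-1}.
\]
It is an \emph{eventual conjugacy} if it is also a homeomorphism.
\end{definition}

\begin{lemma} \label{lem:natural}
A Borel eventual conjugacy induces a Borel conjugacy of natural extensions.
\end{lemma}

\begin{proof}
The Borel maps $\alpha=\sigma_\Y^l\circ h$ and $\beta=\sigma_\X^l\circ h^{-1}$ intertwine $\sigma_\X$ and $\sigma_\Y$, and they satisfy $\beta\circ\alpha=\sigma_\X^{2l}$ and $\alpha\circ\beta=\sigma_\Y^{2l}$. Applied coordinatewise, they give equivariant Borel maps between the inverse limits whose two composites are bijective.
\end{proof}

\subsection{Deaconu--Renault groupoids}

The groupoid of a system is
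\[
\G_\X=\{(x,m-n,y) : x,y\in\X,\ m,n\in\N,\ \sigma^m(x)=\sigma^n(y)\},
\]
with its usual ample Hausdorff topology; see \cite[Section~2]{ABCE}. If $\X$ is infinite and $\sigma$ is exact, then $\G_\X$ is minimal and effective. Eventually conjugate systems have isomorphic groupoids, and so do continuously orbit equivalent systems with effective groupoids \cite[Section~8]{CRST}.

Let $\beta$ be the germ of a continuous map at a fixed point $x$. We write $\Per(\beta,x)$ for the set of $n\ge1$ such that every neighbourhood of $x$ contains a point other than $x$ of least period $n$. An isotropy element of $\G_\X$ at $x$ determines such a germ, through any open bisection containing it. Let $\Pi(\X)$ be the collection of all sets $\Per(\beta,x)$ obtained in this way.

\begin{lemma} \label{lem:invariant}
Suppose that $\G_\X$ and $\G_\Y$ are minimal, and that $\G_\X|_U\cong\G_\Y|_{U'}$ for some nonempty open sets $U$ and $U'$. Then $\Pi(\X)=\Pi(\Y)$.
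\end{lemma}

\begin{proof}
Conjugate isotropy elements have topologically conjugate germs. Since $U$ meets every orbit, $\Pi(\X)$ can be computed from the topological groupoid $\G_\X|_U$.
\end{proof}

\subsection{Steinberg algebras}

For a nonzero commutative ring $\Lambda$, let $A_\Lambda(\X)$ be the convolution algebra of locally constant compactly supported functions $\G_\X\to\Lambda$. It is graded by the middle coordinate of $\G_\X$, and it contains $C(\X,\Lambda)$.

A \emph{marking} of $\X$ consists of a finite clopen partition $(U_a)$ with $\sigma$ injective on each $U_a$, together with a finite family $\WW$ of clopen sets. Let $s_a$ be the indicator function of $\{(x,1,\sigma(x)):x\in U_a\}$, and let $s_a^*$ be that of the inverse bisection. Then
\[
\sum_a s_as_a^*=1
\quad\text{and}\quad
s_a^*1_Bs_b=\delta_{ab}1_{\sigma(B\cap U_a)}
\]
for every clopen set $B$. For a word $\mu=a_1\dotsm a_j$, put $s_\mu=s_{a_1}\dotsm s_{a_j}$ and $s_\mu^*=s_{a_j}^*\dotsm s_{a_1}^*$.

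Let $\BB$ be the smallest Boolean algebra of subsets of $\X$ that contains $\WW$ and is closed under the operations $B\mapsto\sigma(B\cap U_a)$. Let $M_0$ be the span of its indicator functions, and put
\[
M_j=\operatorname{span}\{s_\mu cs_\nu^* : |\mu|=|\nu|=j,\ c\in M_0\}.
\]
These are subalgebras. They increase with $j$, because $c=\sum_a s_a(s_a^*cs_a)s_a^*$ for $c\in M_0$. We call the marking \emph{generating} if the sets $\sigma^{-j}(U_a)$ and $\sigma^{-j}(B)$, for $j\in\N$ and $B\in\BB$, separate the points of $\X$.

\begin{lemma} \label{lem:marking}
A marking is generating if and only if the elements $s_a$, $s_a^*$, and $1_W$, for $W\in\WW$, generate $A_\Lambda(\X)$. In that case $A_\Lambda(\X)_0=\bigcup_jM_j$. The algebra $A_\Lambda(\X)$ is finitely generated if and only if $\X$ has a generating marking.
\end{lemma}

\begin{proof}
The subalgebra $A'$ generated by these elements is spanned by the products $s_\mu cs_\nu^*$ with $c\in M_0$. Such a product vanishes on the unit space unless $\mu=\nu$. Hence $A'\cap C(\X,\Lambda)$ is spanned by the indicator functions of the Boolean algebra generated by the sets $\sigma^{-j}(U_a)$ and $\sigma^{-j}(B)$. It equals $C(\X,\Lambda)$ exactly when the marking is generating. Since $C(\X,\Lambda)$, the $s_a$, and the $s_a^*$ always generate $A_\Lambda(\X)$, the first two assertions follow. For the same reason, any finite subset of $A_\Lambda(\X)$ lies in $A'$ once $\WW$ is large enough.
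\end{proof}

We call a system \emph{finitely generated} if it has a generating marking. By the lemma, this can be read off from its algebra over any coefficient ring.

\begin{example}
Surjective one-sided shifts of finite type have generating markings with $\BB$ finite. Two-sided subshifts are finitely generated: take the trivial partition, and let $\WW$ consist of the cylinders at the origin. The covers of surjective one-sided subshifts constructed in \cite{BC} are also finitely generated, with the partition given by the first letter.
\end{example}

A generating marking presents $\X$ as a path space. Let $V_\X$ be the Stone space of $\BB$, with quotient map $v\colon\X\to V_\X$. An \emph{edge} is a pair $(a,w)$ with $w\in v(\sigma(U_a))$. It ends at $w$, and it starts at $v(x)$, where $x$ is any point of $U_a$ with $v(\sigma(x))=w$. For $x\in\X$ and $j\ge1$, put
\[
x_j=(a,v(\sigma^j(x))),\quad\text{where }\sigma^{j-1}(x)\in U_a.
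\]
The map $x\mapsto(x_j)_{j\ge1}$ is continuous and injective. Every finite path is realised by pulling back a point along inverse branches of $\sigma$. By compactness, the map is therefore a homeomorphism onto the space of infinite paths, and it carries $\sigma$ to the shift.

\section{Recovering dynamics from graded algebras} \label{sec:main}

The following theorem collects our results.

\begin{theorem} \label{thm:main}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Let $\X$ and $\Y$ be finitely generated systems. If $A_\kk(\X)$ and $A_\kk(\Y)$ are graded isomorphic for some field $\kk$, then there is a Borel eventual conjugacy from $\X$ to $\Y$.
\item There are finitely generated exact systems $\X_+$ and $\X_-$ on the Cantor set with the following properties.
\begin{enumerate}[label=(\roman*)]
\item No reduction of $\G_{\X_+}$ to a nonempty open set is isomorphic to such a reduction of $\G_{\X_-}$. In particular, the systems are neither eventually conjugate nor continuously orbit equivalent.
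\item The simple algebras $A_\kk(\X_+)$ and $A_\kk(\X_-)$ are graded isomorphic if and only if the characteristic of $\kk$ is not two. Over $\C$ they are graded $*$-isomorphic.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Part~(1) is Proposition~\ref{prop:borel}. The systems in part~(2) are given in Definition~\ref{def:examples}. Their dynamical properties and statement~(i) are Proposition~\ref{prop:groupoids}, and statement~(ii) combines Propositions~\ref{prop:isomorphism} and~\ref{prop:two}. The algebras are simple because the groupoids are Hausdorff, minimal, and effective \cite{Steinberg2016}. Part~(1), Lemma~\ref{lem:natural}, and the variational principle give the next corollary.
\end{remark}

\begin{corollary}
Finitely generated systems with graded isomorphic Steinberg algebras over some field have the same topological entropy and the same number of periodic points of each period. There is an affine bijection between their invariant probability measures under which corresponding measures have isomorphic natural extensions.
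\end{corollary}

We start by comparing the filtrations given by two systems with the same graded algebra. Fix generating markings of $\X$ and $\Y$. We use $s_a$ and $M_j$ for $\X$, and write $t_b$ and $N_j$ for the corresponding objects for $\Y$. For a subalgebra $K$ with $M_0\subseteq K\subseteq A_\kk(\X)_0$, put
\[
\widehat K=\sum_{a,a'}s_aKs_{a'}^*=\{z\in A_\kk(\X)_0 : s_a^*zs_{a'}\in K\text{ for all }a,a'\}.
\]
Thus $\widehat{M_j}=M_{j+1}$, and the operation preserves intersections. For $c\in N_0$, the element
\[
z_j(c)=\sum_{|\nu|=j}t_\nu ct_\nu^*
\]
is central in $N_j$.

\begin{lemma} \label{lem:compare}
Identify $A_\kk(\X)$ with $A_\kk(\Y)$ by a graded isomorphism. There is $n\in\N$ such that $M_0\subseteq N_n\subseteq M_m$ for all sufficiently large $m$, and such that
\begin{equation} \label{eq:compare}
\widehat{N_j}=N_{j+1}
\quad\text{and}\quad
\sum_as_az_j(c)s_a^*=z_{j+1}(c)
\end{equation}
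for all $j\ge n$ and $c\in N_0$.
\end{lemma}

\begin{proof}
Choose $n$ so that $N_n$ contains all the elements $t_b^*s_a$ and $s_a^*t_b$, and the finitely many functions $1_W$ from the marking of $\X$. Let $j\ge n$. We have
\[
s_a^*zs_{a'}=\sum_{b,b'}(s_a^*t_b)(t_b^*zt_{b'})(t_{b'}^*s_{a'}),
\]
and there is a similar identity with $s$ and $t$ exchanged. Hence all the $s_a^*zs_{a'}$ lie in $N_j$ if and only if all the $t_b^*zt_{b'}$ do, that is, if and only if $z\in N_{j+1}$. In particular $s_a^*N_ns_a\subseteq N_n$. This gives $M_0\subseteq N_n$, and then $\widehat{N_j}=N_{j+1}$. Since $z_j(c)$ commutes with $t_b^*s_a$,
\[
\sum_as_az_j(c)s_a^*=\sum_{a,b}t_bz_j(c)t_b^*s_as_a^*=z_{j+1}(c).
\]
It follows by induction that $M_j\subseteq N_{n+j}$ for all $j\in\N$. By symmetry there is $n'$ with $N_j\subseteq M_{n'+j}$ for all $j$, so $N_n\subseteq M_m$ whenever $m\ge n'+n$.
\end{proof}

For an algebra $K$, let $\Irr(K)$ be the set of isomorphism classes of finite-dimensional simple left modules. For an inclusion $K\subseteq L$, let
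\[
\EE(K,L)=\{(T,i,T') : T\in\Irr(K),\ T'\in\Irr(L),\ 1\le i\le[T'|_K:T]\},
\]
where the bracket denotes multiplicity as a composition factor. We regard $(T,i,T')$ as an edge from $T$ to $T'$, and write $\EE*\EE'$ for the set of paths consisting of an edge of $\EE$ followed by an edge of $\EE'$.

\begin{lemma} \label{lem:edges}
Let $\kk$ be finite, and let $K\subseteq L\subseteq L'$ be countable $\kk$-algebras. Then $\Irr(K)$ and $\EE(K,L)$ are standard Borel spaces, and there is a Borel isomorphism
\[
\EE(K,L)*\EE(L,L')\longrightarrow\EE(K,L')
\]
that preserves both endpoints.
\end{lemma}

\begin{proof}
The homomorphisms $K\to\Mat_r(\kk)$ form a compact metrisable space under pointwise convergence. There are finitely many subspaces of $\kk^r$, and invariance of each is a closed condition. So the simple representations form an open set. The quotient of this set by the finite group $\GL_r(\kk)$ is a standard Borel space, and $\Irr(K)$ is the disjoint union of these quotients.

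The list of $K$-invariant subspaces of a representation $L\to\Mat_r(\kk)$ is a Borel function of the representation, with finitely many values. For each value, choose a maximal chain in the list and bases for its subquotients. This expresses the composition factors as Borel functions of the representation, so $\EE(K,L)$ is a Borel subset of $\Irr(K)\times\N\times\Irr(L)$.

Restriction is exact, so the two spaces in the statement have finite fibres of equal size over each point of $\Irr(K)\times\Irr(L')$. Give each space a Borel linear order, and match the fibres in increasing order. The resulting bijection is Borel by the Lusin--Novikov theorem \cite[Theorem~18.10]{Kechris}.
\end{proof}

We can now prove part~(1) of the theorem, in a more precise form. The chain $(K_r)$ below is that of \cite[Section~3]{BD}, and the regrouping of paths goes back to Williams \cite{Williams}.

\begin{proposition} \label{prop:borel}
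Let $\X$ and $\Y$ be systems with generating markings, and suppose that $A_\kk(\X)$ and $A_\kk(\Y)$ are graded isomorphic. There are a Borel isomorphism $h\colon\X\to\Y$, numbers $m,n\in\N$, and Borel maps $\Phi$ and $\Psi$ on paths of length $m+1$ such that, whenever $y=h(x)$ and $j\ge1$,
\begin{equation} \label{eq:block}
y_{n+j}=\Phi(x_j,\dotsc,x_{j+m})
\quad\text{and}\quad
x_{m+j}=\Psi(y_{n+j},\dotsc,y_{n+j+m}).
\end{equation}
In particular, $h$ is a Borel eventual conjugacy. If $V_\X$ is finite, then $h$ is a homeomorphism.
\end{proposition}

\begin{proof}
We first reduce to a finite field. Let $\varphi$ be the isomorphism. Apply $\varphi$ and $\varphi^{-1}$ to the generators in Lemma~\ref{lem:marking}, and let $\Lambda\subseteq\kk$ be the ring generated by the finitely many values of the resulting functions. That lemma shows that $\varphi(A_\Lambda(\X))=A_\Lambda(\Y)$. The quotient of $\Lambda$ by a maximal ideal is a finite field, so after reduction we may assume that $\kk$ is finite. All the algebras below are then countable. We identify the two Steinberg algebras.

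Let $M_0\subseteq K\subseteq A_\kk(\X)_0$, and put $e=\diag(s_a^*s_a)$. The map $z\mapsto(s_a^*zs_{a'})_{a,a'}$ identifies $\widehat K$ with the corner cut out by $e$ in a matrix algebra over $K$. This corner is full, because the sets $\sigma(U_a)$ cover $\X$. Hence
\[
T\longmapsto\widehat T=\bigoplus_as_a^*s_aT
\]
is an equivalence from $K$-modules to $\widehat K$-modules, and it commutes with restriction along inclusions $K\subseteq L$. It gives Borel identifications
\[
\Irr(K)=\Irr(\widehat K)
\quad\text{and}\quad
\EE(K,L)=\EE(\widehat K,\widehat L).
\]
When $K\subseteq\widehat K$, we may therefore form the Borel space $\X_K$ of infinite paths $(e_0,e_1,e_2,\dotsc)$ with $e_0\in\EE(\kk,K)$ and $e_j\in\EE(K,\widehat K)$ for $j\ge1$.

Suppose that $K\subseteq L\subseteq\widehat K$. Put $\mathcal R=\EE(K,L)$ and $\mathcal U=\EE(L,\widehat K)$. Lemma~\ref{lem:edges} provides Borel identifications
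\[
\EE(K,\widehat K)=\mathcal R*\mathcal U,\qquad
\EE(L,\widehat L)=\mathcal U*\mathcal R,\qquad
\EE(\kk,L)=\EE(\kk,K)*\mathcal R.
\]
We obtain a Borel isomorphism $\X_K\to\X_L$ given by
\begin{equation} \label{eq:regroup}
(e_0,r_1u_1,r_2u_2,\dotsc)\longmapsto(e_0r_1,u_1r_2,u_2r_3,\dotsc).
\end{equation}
For $j\ge1$, coordinate $j$ of the image is a fixed Borel function of coordinates $j$ and $j+1$ of the original path. Conversely, coordinate $j+1$ of the original path is a fixed Borel function of coordinates $j$ and $j+1$ of the image.

Take $n$ and $m$ from Lemma~\ref{lem:compare}, and put $K_r=N_n\cap M_r$. Then $K_0=M_0$, $K_m=N_n$, and
\[
K_r\subseteq K_{r+1}\subseteq N_{n+1}\cap M_{r+1}=\widehat{K_r}.
\]
Composing $m$ maps of the form \eqref{eq:regroup} gives a Borel isomorphism $\X_{M_0}\to\X_{N_n}$.

It remains to identify these two spaces. The simple $M_0$-modules are the evaluations $T_w$ at points $w\in V_\X$. The restriction of $\widehat{T_w}$ to $M_0$ is the direct sum of the evaluations at the starting points of the edges $(a,w)$. Thus $\X_{M_0}$ is the path space of $\X$, with $e_j=x_j$.

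The same argument with $t$ in place of $s$ labels $\Irr(N_j)$ by $V_\Y$. It identifies $\EE(N_n,N_{n+1})$ with the edges for $\Y$, and $\EE(\kk,N_n)$ with the paths of length $n$. The simple $N_j$-module labelled $w$ is characterised by the fact that each $z_j(c)$ acts on it as the scalar $c(w)$. By \eqref{eq:compare}, the equivalence $T\mapsto\widehat T$ defined using $s$ preserves these labels. So $\X_{N_n}$ is the path space of $\Y$, with $e_0=(y_1,\dotsc,y_n)$ and $e_j=y_{n+j}$.

This proves \eqref{eq:block}, which shows that $h$ is a Borel eventual conjugacy with $l=\max\{m,n\}$. If $V_\X$ is finite, then every $K_r$ is finite-dimensional. All the edge sets are then finite, and each map \eqref{eq:regroup} is a homeomorphism.
\end{proof}

We turn to part~(2). Let $\Omega=\{\pm1\}\times\{1,\dotsc,5\}$, let
\[
V=(\Omega\times\N)\cup\{\infty\}
\]
be the one-point compactification of $\Omega\times\N$, and put $C=C(V,\kk)$. Let $f=(f_a)$ be a family of $d$ continuous maps $V\to V$, at least one of which is surjective. Repetitions are allowed. Define
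\[
\X_f=\{(v_0,a_1,v_1,a_2,v_2,\dotsc) : v_{j-1}=f_{a_j}(v_j)\text{ for all }j\ge1\}.
\]
Deleting the first two entries is a $d$-to-one local homeomorphism of $\X_f$. It maps each set $U_a=\{a_1=a\}$ homeomorphically onto $\X_f$. The coordinate $v_0\colon\X_f\to V$ is surjective, and we use it to regard $C$ as a subalgebra of $A_\kk(\X_f)$.

\begin{lemma} \label{lem:universal}
The algebra $A_\kk(\X_f)$ is the universal algebra generated by $C$ and elements $s_a$ and $s_a^*$ subject to
\[
\sum_as_as_a^*=1
\quad\text{and}\quad
s_a^*cs_b=\delta_{ab}\,c\circ f_a\quad\text{for }c\in C.
\]
\end{lemma}

\begin{proof}
The relations hold in $A_\kk(\X_f)$, and the functions $s_\mu cs_\mu^*$ span $C(\X_f,\kk)$. So there is a graded surjection from the universal algebra onto $A_\kk(\X_f)$. The relations allow any homogeneous element of the universal algebra to be written as
\[
z=\sum_{|\mu|=i,\,|\nu|=j}s_\mu c_{\mu\nu}s_\nu^*
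\]
for some $i,j\in\N$ and $c_{\mu\nu}\in C$. If $z$ maps to zero, then so does each $c_{\mu\nu}=s_\mu^*zs_\nu$. Since $C$ embeds in $A_\kk(\X_f)$, it follows that $z=0$.
\end{proof}

\begin{definition} \label{def:examples}
Let $\pi$ be the transposition $(1\,2)$ of $\{1,\dotsc,5\}$. For $\eta\in\{\pm1\}^5$ and $l\in\{-1,0,1\}$, define $f_{\eta,l}\colon V\to V$ by $f_{\eta,l}(\infty)=\infty$ and
\[
f_{\eta,l}(\varepsilon,i,j)=\big(\eta_i\varepsilon,\ \pi(i),\ \max\{j+l,0\}\big).
\]
The family $f^\pm$ consists of four copies of each of the $48$ maps $f_{\eta,l}$ with $\eta_1\dotsm\eta_5=\pm1$, and $64$ copies of each of the ten constant maps with value in $\Omega\times\{0\}$. We put $\X_\pm=\X_{f^\pm}$.
\end{definition}

Both families have $d=832$ members. Let $G$ be the group of permutations of $\Omega$ of the form $(\varepsilon,i)\mapsto(\eta_i\varepsilon,\pi'(i))$, with $\eta\in\{\pm1\}^5$ and $\pi'\in\{\id,\pi\}$. It has order $64$, and the product $\eta_1\dotsm\eta_5$ defines a character $\chi$ of $G$. We regard $(g,l)\in G\times\Z$ as the germ at $\infty$ of the map $(\omega,j)\mapsto(g\omega,j+l)$.

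For a word $\mu=a_1\dotsm a_r$, write $f_\mu=f_{a_1}\circ\dotsb\circ f_{a_r}$. If $\mu$ involves a constant map, then $f^\pm_\mu$ is constant with an isolated value. Otherwise it fixes $\infty$, and its germ there lies in $G\times\Z$.

\begin{proposition} \label{prop:groupoids}
The systems $\X_+$ and $\X_-$ are finitely generated exact systems on the Cantor set. The set $\{1,4\}$ belongs to $\Pi(\X_-)$ but not to $\Pi(\X_+)$. Consequently, their groupoids have no isomorphic reductions to nonempty open sets.
\end{proposition}

\begin{proof}
Every isolated point of $V$ is the constant value of some $f^\pm_\nu$: apply a suitable constant map, and then maps with $l=1$. A nonempty open subset of $\X_\pm$ contains a cylinder specified by $a_1,\dotsc,a_r$ and an isolated value of $v_r$. For the corresponding word $\nu$, the map $\sigma^{r+|\nu|}$ takes this cylinder onto $\X_\pm$. So the systems are exact. In particular they have no isolated points.

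Take the marking given by the sets $U_a$ and the ten sets $\{v_0=(\omega,0)\}$. Given two distinct points of $V$, apply maps with $l=-1$ until one of the points first lies in $\Omega\times\{0\}$. The two images are still distinct. Hence $M_0=C$, and the marking is generating.

The germ of a unit contributes $\{1\}$ to $\Pi(\X_\pm)$. Up to conjugation and inversion, any other isotropy element is $(x,r,x)$ with $r\ge1$ and $\sigma^r(x)=x$. Its germ is that of the inverse branch $\beta_\mu$ of $\sigma^r$ that prepends the word $\mu$ formed by the first $r$ letters of $x$. For each $n\ge1$, the coordinate $v_0$ is a homeomorphism from the fixed points of $\beta_\mu^n$ onto those of $(f^\pm_\mu)^n$. Therefore
\[
\Per(\beta_\mu,x)=\Per(f^\pm_\mu,v_0(x)).
\]
This set is empty unless $v_0(x)=\infty$ and the germ of $f_\mu^\pm$ is of the form $(g,0)$. In that case it is the set of cycle lengths of $g$.

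For $f^+$ we have $\chi(g)=1$. If $g$ has a cycle of length four, then $\pi'=\pi$ and $\eta_1\eta_2=-1$. So one of $\eta_3,\eta_4,\eta_5$ is $-1$, and $g$ also has a cycle of length two. Thus $\{1,4\}\notin\Pi(\X_+)$. On the other hand, $f^-$ contains
\begin{equation} \label{eq:special}
f_*=f_{(-1,1,1,1,1),0},
\end{equation}
and $\Per(f_*,\infty)=\{1,4\}$. If $a$ is a letter for $f_*$, then the fixed point $(\infty,a,\infty,a,\dotsc)$ shows that $\{1,4\}\in\Pi(\X_-)$. The last assertion follows from Lemma~\ref{lem:invariant}.
\end{proof}

To compare the algebras we use homomorphisms $\rho\colon C\to\Mat_r(C)$, and call $r$ the \emph{size} of $\rho$. A family $f$ gives the homomorphism $\rho_f(c)=\diag(c\circ f_a)$. If $\rho$ and $\tau$ have sizes $r$ and $r'$, their \emph{product} is the homomorphism $\rho\tau=(\id\otimes\tau)\circ\rho$ of size $rr'$. This product is associative, and $\rho_f\rho_g$ is given by the family $(f_a\circ g_b)$. We say that two homomorphisms are \emph{similar} if they are conjugate by an invertible scalar matrix. The next lemma is an algebraic form of the argument of \cite{MPT}.

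\begin{lemma} \label{lem:sse}
Suppose that $\rho\tau$ is similar to $\rho_f$ and that $\tau\rho$ is similar to $\rho_g$, where $\rho$ has size $r$. Then there is a graded surjection $A_\kk(\X_f)\to\Mat_r(A_\kk(\X_g))$. It is a $*$-homomorphism if $\kk=\C$, the maps $\rho$ and $\tau$ are $*$-homomorphisms, and the similarities are unitary.
\end{lemma}

\begin{proof}
After a linear change of generators in Lemma~\ref{lem:universal}, the algebra $A_\kk(\X_f)$ is presented by $C$ and elements $s_{ij}$ and $s_{ij}^*$, of degrees $1$ and $-1$, with
\[
\sum_{i,j}s_{ij}s_{ij}^*=1
\quad\text{and}\quad
s_{ij}^*cs_{i'j'}=\tau(\rho(c)_{ii'})_{jj'}.
\]
Likewise, $A_\kk(\X_g)$ has generators $t_{ji}$ and $t_{ji}^*$ with $\sum_{j,i} t_{ji}t_{ji}^*=1$ and $t_{ji}^*ct_{j'i'}=\rho(\tau(c)_{jj'})_{ii'}$. In the unitary case the starred generators are the adjoints of the unstarred ones. Let $e_{il}$ be the matrix units of $\Mat_r(\kk)$, and set
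\[
\varphi(c)=\rho(c),\qquad
\varphi(s_{ij})=\sum_le_{il}\otimes t_{jl},\qquad
\varphi(s_{ij}^*)=\sum_le_{li}\otimes t_{jl}^*.
\]
Then $\sum_j\varphi(s_{ij})\varphi(s_{i'j}^*)=e_{ii'}\otimes1$, and
\[
\varphi(s_{ij}^*)\varphi(c)\varphi(s_{i'j'})
=\sum_{l,l'}e_{ll'}\otimes t_{jl}^*\rho(c)_{ii'}t_{j'l'}
=\rho\big(\tau(\rho(c)_{ii'})_{jj'}\big).
\]
So $\varphi$ extends to a graded homomorphism. Its range contains the matrix units, and hence all the elements $1\otimes t_{jl}$, $1\otimes t_{jl}^*$, and $1\otimes\rho(c)_{ll'}$. Since
\[
c=\sum_{j,l,j',l'}t_{jl}\,\rho(\tau(c)_{jj'})_{ll'}\,t_{j'l'}^*,
\]
the range also contains $1\otimes C$. Thus $\varphi$ is surjective.
\end{proof}

\begin{proposition} \label{prop:isomorphism}
If the characteristic of $\kk$ is not two, then $A_\kk(\X_-)$ and $A_\kk(\X_+)$ are graded isomorphic. Over $\C$ they are graded $*$-isomorphic.
\end{proposition}

\begin{proof}
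Let $\mathbf i,\mathbf j,\mathbf k\in\Mat_4(\Z)$ be the matrices of left multiplication by the quaternion units. Put
\[
P_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
P_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=P_1P_2,
\]
and define elements of $\Mat_8(\Z)$ by
\[
\gamma_1=P_1\otimes1,\quad
\gamma_2=P_2\otimes1,\quad
\gamma_3=J\otimes\mathbf i,\quad
\gamma_4=J\otimes\mathbf j,\quad
\gamma_5=J\otimes\mathbf k.
\]
These are symmetric, pairwise anticommuting involutions, and $\gamma_1\dotsm\gamma_5=-1$. Every nonempty proper subproduct anticommutes with some $\gamma_i$, and so has trace zero.

Put $\Gamma_i^+=\gamma_i\otimes\gamma_i$ and $\Gamma_i^-=\gamma_{\pi(i)}\otimes\gamma_i$. For each choice of sign these are five commuting symmetric involutions. Since $\pi$ is odd,
\[
\Gamma_1^\pm\dotsm\Gamma_5^\pm=\pm1.
\]
The idempotent $\prod_i(1+\eta_i\Gamma_i^\pm)/2$ therefore has trace $4$ if $\eta_1\dotsm\eta_5=\pm1$, and is zero otherwise. Over the principal ideal domain $\Z[1/2]$, its range is free. So the $\Gamma_i^\pm$ are simultaneously diagonalisable over $\kk$, and each $\eta$ with product $\pm1$ is a joint eigenvalue of multiplicity four. Similarly, each $\gamma_i$ has two eigenspaces of dimension four.

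Define $\rho\colon C\to\Mat_8(C)$ by $\rho(c)(\infty)=c(\infty)1$ and
\[
\rho(c)(\varepsilon,i,j)=c(\varepsilon,i,j)\,\frac{1+\gamma_i}2+c(-\varepsilon,i,j)\,\frac{1-\gamma_i}2.
\]
The function $\rho(c)$ is locally constant because $c$ is constant near $\infty$, and $\rho$ is a homomorphism. Let $g$ be the family consisting of the three maps $f_{(1,1,1,1,1),l}$ and the ten constant maps with values in $\Omega\times\{0\}$. Put $\tau=\rho_g\rho$.

Both $\rho\tau=\rho\rho_g\rho$ and $\tau\rho=\rho_g\rho\rho$ split into thirteen blocks of size $64$, one for each member of $g$. Consider the block of $f_{(1,1,1,1,1),l}$, evaluated at $(\varepsilon,i,j)$. In $\rho\rho_g\rho$, a function $c$ acts on the $\eta_i$-eigenspace of $\Gamma_i^-$ as the scalar
\[
c\big(\eta_i\varepsilon,\ \pi(i),\ \max\{j+l,0\}\big).
\]
In $\rho_g\rho\rho$ the same holds with $\Gamma_i^+$ in place of $\Gamma_i^-$. In a joint eigenbasis, the block therefore consists of four copies of each $f_{\eta,l}$, where $\eta$ has product $-1$ in the first case and $+1$ in the second.

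In $\rho\rho_g\rho$, the block of the constant map with value $(\varepsilon,i,0)$ is similar to $32$ copies of each of the two constant maps with values $(\pm1,i,0)$. In $\rho_g\rho\rho$ it consists of $64$ copies of the original constant map. In both cases each constant map occurs $64$ times in total. Hence $\rho\tau$ is similar to $\rho_{f^-}$, and $\tau\rho$ is similar to $\rho_{f^+}$. Lemma~\ref{lem:sse} and simplicity give a graded isomorphism
\[
A_\kk(\X_-)\cong\Mat_8(A_\kk(\X_+)).
\]

All multiplicities in $f^+$ are even. Apply Lemma~\ref{lem:sse} once more, to the homomorphism $c\mapsto\diag(c,c)$ and the one obtained from $f^+$ by halving the multiplicities. This gives $A_\kk(\X_+)\cong\Mat_2(A_\kk(\X_+))$, and hence $A_\kk(\X_+)\cong\Mat_8(A_\kk(\X_+))$, as graded algebras.

Over $\C$, the map $\rho$ is a $*$-homomorphism and all the eigenbases can be chosen orthonormal. All these isomorphisms are then $*$-isomorphisms.
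\end{proof}

It remains to treat characteristic two. For this we examine homomorphisms $C\to\Mat_r(C)$ near $\infty$.

\begin{definition}
A \emph{matrix germ} is a finite-dimensional vector space $Q$ with idempotents $q_{w,v}\in\End(Q)$, defined for $w\in V$ and for $v$ near $\infty$, such that:
\begin{enumerate}[label=(\roman*)]
\item for each $v$, the $q_{w,v}$ are pairwise orthogonal and have sum $1$; and
\item for each isolated $w$, we have $q_{w,v}=0$ for all $v$ sufficiently near $\infty$.
\end{enumerate}
A morphism is a linear map that intertwines all the idempotents for $v$ sufficiently near $\infty$. The \emph{product} $PQ$ of two matrix germs is $P\otimes Q$ with the idempotents $\sum_up_{w,u}\otimes q_{u,v}$.
\end{definition}

Matrix germs form an abelian category in which every object has finite length. By~(ii), the product is well defined and exact in each variable. A one-dimensional matrix germ is the same thing as the germ of a continuous map fixing $\infty$, and for these the product is composition. We call a matrix germ \emph{standard} if it is a direct sum of germs belonging to $G\times\Z$. Subquotients of standard germs are standard.

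\begin{lemma} \label{lem:germs}
Let $\kk$ be algebraically closed of characteristic two. If $P$ and $Q$ are simple matrix germs such that $PQ$ and $QP$ are standard, then $P$ and $Q$ are one-dimensional.
\end{lemma}

\begin{proof}
All points below are taken sufficiently near $\infty$. Write $r_{w,v}$ for the idempotents of $PQ$. Germs in $G\times\Z$ are injective, so $r_{w,v}r_{w,v'}=0$ when $v\ne v'$. Multiplying on the left by $1\otimes q_{u,v}$ and on the right by $1\otimes q_{u,v'}$ gives $p_{w,u}\otimes q_{u,v}q_{u,v'}=0$. Summing over $w$ gives $q_{u,v}q_{u,v'}=0$. The same argument applied to $QP$ shows that
\begin{equation} \label{eq:orthogonal}
p_{w,u}p_{w,u'}=0\quad\text{for }u\ne u'.
\end{equation}

Identify $P\otimes Q$ with $\Hom(Q^*,P)$, and write $\bar q_{u,v}$ for the transpose of $q_{u,v}$. Suppose that $\xi\ne0$ spans a copy of $f\in G\times\Z$ in $PQ$. This means that
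\[
\sum_up_{f(v),u}\,\xi\,\bar q_{u,v}=\xi.
\]
Multiply this identity on the right by $\bar q_{u,v}$, and, separately, on the left by $p_{f(v),u}$. By \eqref{eq:orthogonal}, the two left-hand sides agree. Thus
\begin{equation} \label{eq:intertwine}
p_{f(v),u}\,\xi=\xi\,\bar q_{u,v}.
\end{equation}
Conversely, any nonzero solution of \eqref{eq:intertwine} spans a copy of $f$. Since $f$ is the germ of a homeomorphism, \eqref{eq:intertwine} shows that the image of $\xi$ is a subobject of $P$, and that the annihilator of its kernel is a subobject of $Q$. By simplicity, $\xi$ is invertible. In particular $\dim P=\dim Q$.

Let $H$ be the group of those $g\in G\times\Z$ for which there is $U_g\in\GL(P)$ with
\[
U_gp_{w,u}U_g^{-1}=p_{g(w),u}
\]
for all $w$ and $u$ near $\infty$. By Schur's lemma, $U_g$ is unique up to a scalar, so $g\mapsto U_g$ is a projective representation. Fix one pair $(f_0,\xi_0)$ as above. For $g\in H$, the vector $U_g\xi_0$ spans a copy of $gf_0$ in $PQ$. Hence $H$ is finite. It is therefore a subgroup of $G$, and so it is a $2$-group. For any other pair $(f,\xi)$, the operator $\xi\xi_0^{-1}$ is a choice of $U_{ff_0^{-1}}$. Since $PQ$ is standard, it follows that the $U_g$ span $\End(P)$.

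The group $\kk^\times$ is uniquely $2$-divisible, so $H^2(H,\kk^\times)=0$. We may therefore rescale the $U_g$ to form a linear representation. A nonzero representation of a finite $2$-group in characteristic two has a nonzero fixed vector. The line spanned by such a vector is invariant under $\End(P)$, so $\dim P=1$.
\end{proof}

The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition} \label{prop:two}
If $\kk$ has characteristic two, then $A_\kk(\X_-)$ and $A_\kk(\X_+)$ are not graded isomorphic.
\end{proposition}

\begin{proof}
Suppose that they are. By extending scalars, we may assume that $\kk$ is algebraically closed. Apply Lemma~\ref{lem:compare} with $\X=\X_-$ and $\Y=\X_+$, using the markings from the proof of Proposition~\ref{prop:groupoids}, and choose $m$ odd. Since $s_a^*s_b=\delta_{ab}=t_a^*t_b$, taking matrix coefficients identifies $M_j$ and $N_j$ with $\Mat_{d^j}(C)$. Let
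\[
\rho\colon C=M_0\longrightarrow N_n=\Mat_{d^n}(C)
\]
be the inclusion, and define $\tau\colon C\to M_m=\Mat_{d^m}(C)$ by $\tau(c)=z_n(c)$.

We first compute the two products near $\infty$. The map $\rho\tau$ takes values in
\[
\Mat_{d^n}(\kk)\otimes N_n=\Mat_{d^n}(\kk)\otimes\Mat_{d^n}(\kk)\otimes C.
\]
The invertible element that flips the two matrix factors conjugates $\rho\tau$ to the map $M_0\ni c\mapsto1\otimes c$. In $\Mat_{d^n}(\kk)\otimes M_m$, this last map is a sum of $d^n$ copies of $(\rho_{f^-})^m$. The conjugating matrix has entries in $C$, so it is constant near $\infty$.

There are two identifications of $N_{n+m}$ with $\Mat_{d^{n+m}}(C)$. The first uses the $s_\mu$ with $|\mu|=m$ to identify it with $\Mat_{d^m}(N_n)$, and it carries $z_n(c)$ to $(\tau\rho)(c)$. The second uses the $t_\nu$ with $|\nu|=n+m$, and it carries $z_n(c)$ to $d^n$ copies of $(\rho_{f^+})^m(c)$. By \eqref{eq:compare}, both carry $z_{n+m}(c)$ to $c1$. They therefore differ by a $C$-linear automorphism. This automorphism is determined by the images of the matrix units, so near $\infty$ it is conjugation by a constant matrix.

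Next we pass to matrix germs. For any homomorphism $\theta\colon C\to\Mat_r(C)$ and any $v\in V$, we can write
\[
\theta(c)(v)=\sum_wc(w)\,\theta_{w,v},
\]
where the $\theta_{w,v}$ are orthogonal idempotents with sum $1$. For isolated $w$, the function $v\mapsto\theta_{w,v}=\theta(1_{\{w\}})(v)$ is constant near $\infty$, and only finitely many of these functions are nonzero at $\infty$. So the range $Q_\theta$ of $\theta_{\infty,\infty}$ is invariant for $v$ near $\infty$, and it is a matrix germ. For a product we have
\[
(\theta\theta')_{w,v}=\sum_u\theta_{w,u}\otimes\theta'_{u,v}.
\]
It follows that $Q_{\theta\theta'}$ is the direct sum of $Q_\theta Q_{\theta'}$ and some copies of the constant germ with value $\infty$. The latter come from the isolated points $u$ with $\theta'_{u,\infty}\ne0$.

By the computations above, $Q_{\rho\tau}$ is a direct sum of the germs $f^-_\mu$, where $\mu$ runs over the words of length $m$ that involve no constant map, and each of these germs occurs. None of them is constant, so $Q_{\rho\tau}=Q_\rho Q_\tau$. In the same way, $Q_\tau Q_\rho$ is a direct sum of germs $f^+_\mu$. In particular, both products are standard. If $P$ and $Q$ are composition factors of $Q_\rho$ and $Q_\tau$, then $PQ$ and $QP$ are subquotients of these products. By Lemma~\ref{lem:germs}, $P$ and $Q$ are one-dimensional.

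The $m$th iterate of the map $f_*$ in \eqref{eq:special} is a composition factor of $Q_\rho Q_\tau$. Hence there are germs $p$ and $q$ of continuous maps fixing $\infty$ such that $p\circ q=f_*^m$ and $q\circ p=f^+_\mu$ for some word $\mu$. Near $\infty$, the maps $p$ and $q$ match the periodic orbits of $p\circ q$ with those of $q\circ p$, preserving their lengths. Since $m$ is odd,
\[
\Per(f^+_\mu,\infty)=\Per(f_*^m,\infty)=\{1,4\}.
\]
This was ruled out in the proof of Proposition~\ref{prop:groupoids}.
\end{proof}

\begin{remark}
The complex isomorphism of Proposition~\ref{prop:isomorphism} extends to a gauge-equivariant isomorphism $C^*(\G_{\X_-})\cong C^*(\G_{\X_+})$ that carries one Steinberg algebra onto the other. Yet no isomorphism of these C*-algebras preserves the diagonals, by Proposition~\ref{prop:groupoids} and Renault's reconstruction theorem \cite{Renault2008}. So the family of weighted actions in \cite{ABCE} cannot be replaced by the canonical gauge action, even if the dense algebraic core is remembered as well. Our results leave two questions open. We do not know whether, in characteristic two, a graded isomorphism always forces a topological eventual conjugacy. Nor do we know whether finite generation is needed in Theorem~\ref{thm:main}(1).
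\end{remark}

\end{document}
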